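\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\usepackage{amssymb}
\newcommand{\Hn}{\hat{0}}
\newcommand{\He}{\hat{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rank selection and EL-shellability]{Rank selection, fixed points and EL-shellability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether EL-shellability of graded posets is preserved by rank
selection. The answer depends on which labels are allowed. If they may be
taken from an arbitrary poset, then every rank-selected subposet of an
EL-shellable poset is EL-shellable. This is a case of a general inheritance
theorem for subposets, and it applies to all Bruhat intervals. If the labels
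must be totally ordered, the statement is false: there is a poset of rank six
with an integer EL-labeling such that deleting its middle rank leaves a poset
without even a totally ordered R-labeling. We also show that every bounded
poset is the fixed subposet of an involution on a graded EL-shellable poset.
\end{abstract}

\maketitle

\section{Introduction}

The study of Borel orbits on symmetric varieties led Richardson and Springer
\cite{RS} to the Bruhat order on the twisted involutions of a Weyl group.
Incitti \cite{I1,I2,I3} proved that the Bruhat order on the involutions of a
classical Weyl group is EL-shellable, and he conjectured the same for
intervals of involutions in all Coxeter groups. Hultman \cite{H1} viewed these
intervals as fixed subposets of involutions acting on ordinary Bruhat
intervals. He deduced from Smith theory that such a fixed subposet inherits the
Gorenstein$^\ast$ property over $\Z_2$, and he later showed that the open
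intervals are PL spheres \cite{H2}. Since ordinary Bruhat intervals are
EL-shellable \cite{dyer}, this approach raises the question of which subposets
inherit EL-shellability.

The most basic case is that of rank-selected subposets. Shellability survives
rank selection by a theorem of Bj\"orner \cite{bjorner}, and so does
CL-shellability, by a theorem of Bj\"orner and Wachs \cite{BW1}. The
corresponding question for EL-shellability is recorded as open by Wachs
\cite[Section 3.4]{wachs}. It cannot be reduced to the result of \cite{BW1},
because Li \cite{li1} has found graded posets which are CL-shellable but not
EL-shellable.

In this paper, we answer the question. The definition of an EL-labeling
\cite{bjorner,wachs} allows labels from any poset, whereas applications
usually employ integers or some other totally ordered set. We treat both
versions. For labels in a poset the answer is yes (Corollary \ref{co:rank}).
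For totally ordered labels the answer is no, and it is no for every set of
ranks with a gap that has at least two selected ranks on each side
(Theorem \ref{th:linear}).

The positive answer comes from a sufficient condition for a subposet to
inherit EL-shellability (Theorem \ref{th:trace}). For fixed subposets, some
condition of this kind is necessary, since we show that they are otherwise
completely arbitrary. Thus, Hultman's inheritance theorem has no unconditional
analogue for EL-shellability. We stress that we have not been able to settle
Incitti's conjecture. Our results concern the property that it asserts, and
they do not establish that property for any new Coxeter group.

Two ideas are borrowed. To represent a covering relation of a rank-selected
subposet by the increasing chain between its endpoints is the method of
\cite{BW1}. To describe EL-shellability by choices of atoms that do not depend
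on a root is due to Li \cite{li2}, who works with recursive atom orderings. We
use a variant which only records first atoms, and we prove what we need
about it.

The paper is organized as follows. Section \ref{se:prel} contains the
definitions. In Section \ref{se:routing}, we give a description of
EL-shellability that does not involve labels. It is applied to subposets, rank
selection and fixed points in Section \ref{se:sub}. The counterexamples for
totally ordered labels are constructed in Section \ref{se:linear}.

\section{Preliminaries}\label{se:prel}

All posets are finite. We write $u\lessdot v$ if $v$ covers $u$, and we call
such a pair $(u,v)$ an {\em edge}. The set of edges of $P$ is denoted by
$E(P)$. An {\em atom} of an interval $[u,w]$ is an element $a$ with
$u\lessdot a\leq w$. A poset is {\em bounded} if it has a least element $\Hn$
and a greatest element $\He$. A bounded poset is {\em graded of rank $n$} if
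all of its maximal chains have $n$ edges. It then has a rank function $\rho$
with $\rho(\Hn)=0$. For $S\subseteq [n-1]=\{1,\dots,n-1\}$, the
{\em rank-selected subposet} is
\[
P_S=\{x\in P\mid \rho(x)\in S\}\cup\{\Hn,\He\}.
\]

Let $\Lambda$ be a poset and $\lambda:E(P)\to\Lambda$ a map. A saturated chain
$x_0\lessdot x_1\lessdot\dots\lessdot x_k$ is {\em increasing} if
$\lambda(x_{i-1},x_i)\leq\lambda(x_i,x_{i+1})$ for all $0<i<k$.

\begin{definition}\label{de:EL}
The map $\lambda$ is an {\em R-labeling} if every interval $[u,w]$ with $u<w$
has exactly one increasing maximal chain $u\lessdot x_1\lessdot\dots\lessdot w$.
It is an {\em EL-labeling} if, in addition, $\lambda(u,x_1)<\lambda(u,a)$ for
every atom $a\neq x_1$ of $[u,w]$. A bounded poset is {\em EL-shellable} if it
has an EL-labeling.
\end{definition}

The additional condition is equivalent to the requirement that the increasing
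chain be lexicographically first; see \cite[Section 2]{bjorner} and
\cite[Section 5]{BW2}. It is convenient to speak of EL-labelings also when $P$
is not bounded.

\begin{remark}\label{re:strict}
Some authors require the labels along an increasing chain to increase
strictly. All of our results hold with that convention as well. We indicate
the reasons in the two places where the convention is used.
\end{remark}

\section{Routings}\label{se:routing}

An EL-labeling singles out one atom in every interval. The following
definition isolates the properties of this choice.

\begin{definition}
A {\em routing} of a poset $P$ assigns to each pair $u<w$ an atom
$\varphi(u,w)$ of $[u,w]$, subject to two conditions.
\begin{enumerate}
\item[(R1)] For every $u\in P$, there is a total order $<_u$ on the elements
covering $u$ such that, for every $w>u$, the element $\varphi(u,w)$ is the
$<_u$-least atom of $[u,w]$.
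\item[(R2)] If $u\lessdot v<w$, then
\[
\varphi(u,w)=v\iff\varphi\bigl(u,\varphi(v,w)\bigr)=v.
\]
\end{enumerate}
\end{definition}

Suppose that a routing is given. The {\em route} from $u$ to $w$ is the chain
$u=x_0\lessdot x_1\lessdot\dots\lessdot x_k=w$ defined by
$x_{i+1}=\varphi(x_i,w)$. A chain $u\lessdot v\lessdot x$ is an {\em ascent}
if $\varphi(u,x)=v$.

\begin{lemma}\label{le:route}
Let $\varphi$ be a routing.
\begin{enumerate}
\item[(a)] A saturated chain is the route between its endpoints iff any three
consecutive elements in it form an ascent. In particular, segments of routes
are routes.
\item[(b)] Suppose $u\lessdot v<w$, and let $x=\varphi(v,w)$. If
$u\lessdot v\lessdot x$ is an ascent, then so is $u\lessdot v\lessdot x'$ for
every atom $x'$ of $[v,w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a chain $x_0\lessdot\dots\lessdot x_k=w$, and let $0<i<k$. If
$x_{i+1}=\varphi(x_i,w)$, then (R2) says that $x_i=\varphi(x_{i-1},w)$ iff
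$x_{i-1}\lessdot x_i\lessdot x_{i+1}$ is an ascent. Since
$x_k=\varphi(x_{k-1},w)$ always holds, (a) follows by descending induction
on $i$.

In (b), we have $\varphi(u,w)=v$ by (R2). Hence, $v$ is the $<_u$-least atom
of $[u,w]$. It is an atom of the smaller interval $[u,x']$, so it is the least
atom there too. This means that $\varphi(u,x')=v$.
\end{proof}

\begin{theorem}\label{th:routing}
A poset has an EL-labeling iff it has a routing. The routes of a given routing
are the increasing chains of some EL-labeling, and conversely.
\end{theorem}

\begin{proof}
Let $\lambda$ be an EL-labeling, and let $\varphi(u,w)$ be the second element
of the increasing chain from $u$ to $w$. For (R1), choose a total order $<_u$
such that $\lambda(u,a)<\lambda(u,b)$ implies $a<_u b$. For (R2), put
$x=\varphi(v,w)$. We have $\varphi(u,w)=v$ iff the increasing chain from $v$ to
$w$ remains increasing when $u$ is placed in front of it. This happens iff the
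chain $u\lessdot v\lessdot x$ is increasing, that is, iff $\varphi(u,x)=v$.

Conversely, let $\varphi$ be a routing. We make $E(P)$ into a directed graph
with two kinds of arrows:
\begin{itemize}
\item a {\em horizontal} arrow $(v,x)\to(v,x')$ whenever there is some $w$
such that $x=\varphi(v,w)$ and $x'\neq x$ is an atom of $[v,w]$;
\item a {\em vertical} arrow $(u,v)\to(v,x)$ whenever $u\lessdot v\lessdot x$
is an ascent.
\end{itemize}
A horizontal arrow preserves the lower endpoint of an edge, whereas a vertical
arrow replaces it by an element covering it. A directed cycle would therefore
consist of horizontal arrows only, which (R1) forbids. Consequently,
reachability is a partial order on $E(P)$. Let $\Lambda$ be this poset, and
label every edge by itself.

We claim that a chain $u\lessdot v\lessdot x'$ is increasing iff it is an
ascent. An ascent is increasing by construction. Suppose, on the other hand,
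that there is a directed path from $(u,v)$ to $(v,x')$. Along the path, the
lower endpoints move from $u$ to $v$. Since $v$ covers $u$, the path contains
exactly one vertical arrow, and this arrow has the form $(u,v)\to(v,x)$. So
$u\lessdot v\lessdot x$ is an ascent. The rest of the path is horizontal, and
by Lemma \ref{le:route}(b), each of its arrows leads to another ascent. The
claim follows.

By Lemma \ref{le:route}(a), the increasing chains are precisely the routes.
Hence, we have an R-labeling. The horizontal arrows provide the remaining
condition of Definition \ref{de:EL}.
\end{proof}

The first half of the proof is valid verbatim if increasing chains are
required to increase strictly. The labeling in the second half is injective,
so it is an EL-labeling under either convention.

\section{Subposets which inherit EL-shellability}\label{se:sub}

Let $P$ be a poset with a routing $\varphi$, and let $Q\subseteq P$ carry the
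induced order. For $u<w$ in $Q$, denote by $\psi(u,w)$ the first element of $Q$
that comes after $u$ on the route from $u$ to $w$.

\begin{definition}
The subposet $Q$ is {\em traceable} if $\psi(u,w)$ covers $u$ in $Q$, for all
$u<w$ in $Q$.
\end{definition}

In terms of an EL-labeling, this says that each increasing chain between
elements of $Q$ meets $Q$ in a saturated chain of $Q$. The increasing chain
is allowed to leave $Q$, and neither poset is assumed to be graded.

\begin{theorem}\label{th:trace}
A bounded, traceable subposet of an EL-shellable poset is EL-shellable.
\end{theorem}

\begin{proof}
By Theorem \ref{th:routing}, it suffices to show that $\psi$ is a routing
of $Q$. Throughout the proof, routes and ascents refer to $P$ and $\varphi$.

Fix $u\in Q$, and let $v\neq v'$ cover $u$ in $Q$. Since $v$ and $v'$ are
incomparable, neither of the routes from $u$ to $v$ and from $u$ to $v'$ is an
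initial segment of the other. Let $t$ be the last element of their common
initial segment, and let $x$ and $x'$ be the respective next elements. Declare
that $v$ precedes $v'$ if $x<_t x'$. This is a lexicographic order, so it is a
total order on the elements covering $u$ in $Q$.

Now let $v=\psi(u,w)$, and let $v'\leq w$ be another element covering $u$ in
$Q$. By Lemma \ref{le:route}(a), the route from $u$ to $v$ is an initial
segment of the route from $u$ to $w$. In the notation above, we thus have
$x=\varphi(t,w)$. As $x'$ is another atom of $[t,w]$, we get $x<_t x'$. Hence,
$v$ precedes $v'$, and (R1) holds for $\psi$.

To check (R2), suppose that $v$ covers $u$ in $Q$. Let $p$ be the element
immediately before $v$ on the route from $u$ to $v$. For $w\in Q$ with $w>v$,
we have $\psi(u,w)=v$ iff $v$ lies on the route from $u$ to $w$. By Lemma
\ref{le:route}(a), this is the case iff the routes from $u$ to $v$ and from $v$
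to $w$ combine into a route. Therefore,
\begin{equation}\label{eq:ascent}
\psi(u,w)=v\iff p\lessdot v\lessdot\varphi(v,w)\text{ is an ascent}.
\end{equation}
Put $w'=\psi(v,w)$. The route from $v$ to $w'$ is an initial segment of the
route from $v$ to $w$, so $\varphi(v,w')=\varphi(v,w)$. The right hand side of
\eqref{eq:ascent} is thus unchanged when $w$ is replaced by $w'$. We conclude
that $\psi(u,w)=v$ iff $\psi(u,w')=v$, which is (R2).
\end{proof}

\begin{corollary}\label{co:rank}
If $P$ is graded of rank $n$ and EL-shellable, then $P_S$ is EL-shellable for
every $S\subseteq[n-1]$.
\end{corollary}

\begin{proof}
A route from $u$ to $w$ has an element of every rank between $\rho(u)$ and
$\rho(w)$. Hence, $P_S$ is traceable.
\end{proof}

Combining this with the EL-labelings of Dyer \cite{dyer} and Incitti
\cite{I1,I2,I3}, we obtain the following.

\begin{corollary}
Every rank-selected subposet of a Bruhat interval in a Coxeter group is
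EL-shellable. The same holds for intervals in the Bruhat order on the
involutions of a Weyl group of type $A$, $B$ or $D$.
\end{corollary}

\subsection{Fixed subposets}

Theorem \ref{th:trace} applies in particular to the fixed points of a group of
automorphisms, provided that they form a traceable subposet. The labeling need
not be invariant under the group. We now show that nothing can be said if the
hypothesis is dropped.

Let $P$ be bounded and $D\subseteq P\setminus\{\Hn,\He\}$. Form a poset $P^D$
by replacing each $x\in D$ by two elements $x^+$ and $x^-$. If $\pi:P^D\to P$
denotes the projection, the order is given by $a<b\iff\pi(a)<\pi(b)$. When $D$
is the whole proper part, this is the horizontal double of Bayer and Hetyei
\cite{BH}. Exchanging $x^+$ and $x^-$ for all $x\in D$ is an involutive
automorphism of $P^D$ whose fixed subposet is $P\setminus D$. Note that rank
selection is the case in which $D$ is a union of ranks.

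\begin{proposition}
If $P$ is EL-shellable, then so is $P^D$. Consequently, every bounded poset is
isomorphic to the fixed subposet of an automorphism of order two of a
graded EL-shellable poset, provided that it has at least two elements.
\end{proposition}

\begin{proof}
Let $\varphi$ be a routing of $P$. Write $x^+=x$ for $x\notin D$, and call the
elements $x^+$, $x\in P$, {\em positive}. For $a<c$ in $P^D$, define
\[
\varphi'(a,c)=
\begin{cases}
c&\text{if }a\lessdot c,\\
\varphi(\pi(a),\pi(c))^+&\text{otherwise.}
\end{cases}
\]
Order the elements covering $a$ according to $<_{\pi(a)}$, placing $x^+$ before
$x^-$ for $x\in D$. Then (R1) holds. Next, suppose $a\lessdot b<c$. If $b$ is
not positive, both sides of (R2) are false. If $b$ is positive, then (R2) for
$\varphi'$ and $a,b,c$ is the same statement as (R2) for $\varphi$ and
$\pi(a),\pi(b),\pi(c)$. So $\varphi'$ is a routing.

Given a bounded poset $Q$ with $\Hn\neq\He$, let $P$ be the Boolean lattice of
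all subsets of $(Q\setminus\{\Hn\})\sqcup\{\ast\}$. It is EL-shellable, an edge
being labelled by the element added, in any total order. Embed $Q$ in $P$ by
sending $\He$ to the full set and every other $q$ to
$\{p\in Q\mid\Hn<p\leq q\}$. Let $D$ be the complement of the image. It
contains $\{\ast\}$, so the involution on $P^D$ is nontrivial, and its fixed
subposet is isomorphic to $Q$.
\end{proof}

\section{Totally ordered labels}\label{se:linear}

The label poset constructed in Theorem \ref{th:routing} is usually far from
being a chain. In this section, we prove that Corollary \ref{co:rank} becomes
false if one insists on chains.

\begin{theorem}\label{th:linear}
Let $S=\{s_1<\dots<s_k\}\subseteq[n-1]$, and assume that $s_{j+1}-s_j\geq2$ for
some $j$ with $2\leq j\leq k-2$. Then there is a graded poset $P$ of rank $n$
with an integer EL-labeling such that $P_S$ has no R-labeling, and in
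particular no EL-labeling, with values in a totally ordered set.
\end{theorem}

The smallest instance is $n=6$ and $S=\{1,2,4,5\}$. We begin with a lemma which
allows us to disregard the requirement that $P$ be bounded.

\begin{lemma}\label{le:complete}
Let $R$ be a poset with an EL-labeling taking values in $\{1,2,3\}$. Suppose
that $\rho:R\to[n-1]$ increases by one along every edge. Then $R$ is a subposet
of a graded poset $P$ of rank $n$ with an integer EL-labeling, in such a way
that $\rho$ is the restriction of the rank function and every interval of $P$
with both endpoints in $R$ is contained in $R$.
\end{lemma}

\begin{proof}
First, adjoin a chain $b_0\lessdot\dots\lessdot b_{n-2}$, where $b_i$ has rank
$i$ and is covered by all elements of $R$ of rank $i+1$. Give label $0$ to the
edges of the chain and label $4$ to the other new edges. Call the result $R'$.
The only new intervals that need attention are of the form $[b_i,v]$ with
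$v\in R$. A maximal chain of such an interval has exactly one label $4$, and
all later labels are smaller. It is increasing iff that label comes last, that
is, iff the chain is $b_i\lessdot\dots\lessdot b_{\rho(v)-1}\lessdot v$. Unless
$b_i\lessdot v$, its first label is $0$, while the edges to the other atoms
have label $4$. Thus, we have an EL-labeling of $R'$.

Second, adjoin a chain $t_1\lessdot\dots\lessdot t_n$, where $t_i$ has rank $i$
and covers all elements of $R'$ of rank $i-1$. Give label $0$ to the edges of
the chain and label $-1$ to the other new edges. A maximal chain of $[u,t_i]$
with $u\in R'$ has exactly one label $-1$, and its other labels are
nonnegative. It is increasing iff the label $-1$ comes first, which determines
the chain and also gives the condition on atoms.

The resulting poset $P$ has least element $b_0$ and greatest element $t_n$, and
it is graded of rank $n$. No $b_i$ lies above an element of $R$, and no $t_i$
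lies below one. This proves the last assertion.
\end{proof}

\subsection{The construction}

For $\eps\in\{0,1\}$, let $X_\eps=\{\eps\}\times[5]\times[5]$. We think of
$X_0$ and $X_1$ as two square arrays, the element $(\eps,p,q)$ being in row $p$
and column $q$. The poset $R$ has five levels. From the bottom up, they consist
of the elements
\[
z_{\eps,p};\qquad y_a;\qquad m_a\text{ and }m_\eps;\qquad w_a;\qquad c_{\eps,q},
\]
where $\eps\in\{0,1\}$, $p,q\in[5]$ and $a\in X_0\cup X_1$. For $a=(\eps,p,q)$,
we abbreviate $z(a)=z_{\eps,p}$ and $c(a)=c_{\eps,q}$. The edges of $R$ and
their labels are listed below, for all $a=(\eps,p,q)$.
\[
\begin{array}{c|l}
\text{edge}&\text{label}\\ \hline
z(a)\lessdot y_a&1\text{ if }q=1,\text{ and }2\text{ otherwise}\\
y_a\lessdot m_a&2\\
m_a\lessdot w_a&2\\
y_a\lessdot m_\eps&1\\
m_{1-\eps}\lessdot w_a&2\text{ if }p=1,\text{ and }3\text{ otherwise}\\
w_a\lessdot c(a)&2
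\end{array}
\]
Observe that $y_a<w_b$ iff either $a=b$, or $a$ and $b$ belong to different
arrays.

\begin{lemma}\label{le:gadget}
This is an EL-labeling of $R$.
\end{lemma}

\begin{proof}
The maximal chains of $R$ are of two kinds:
\begin{align*}
&z(a)\lessdot y_a\lessdot m_a\lessdot w_a\lessdot c(a),\\
&z(a)\lessdot y_a\lessdot m_\eps\lessdot w_b\lessdot c(b),
\qquad a\in X_\eps,\ b\in X_{1-\eps}.
\end{align*}
Consider an interval $[u,v]$ with at least two edges in each maximal chain. It
meets the middle level. Chains of the first kind stay in one array, and chains
of the second kind change arrays, so the maximal chains of $[u,v]$ are all
segments of chains of the same kind.

For the first kind, $u$ and $v$ determine $a$. Indeed, the only case to check
is $u=z_{\eps,p}$ and $v=c_{\eps,q}$, and a row meets a column in one element.
Hence, $[u,v]$ is a chain. Its labels form a segment of $(1,2,2,2)$ or
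$(2,2,2,2)$, so it is increasing.

For the second kind, the labels form a segment of $(\alpha,1,\beta,2)$, with
$\alpha\in\{1,2\}$ and $\beta\in\{2,3\}$. If $u$ is on the lowest level, then
$a$ may be chosen freely in a row. The inequality $\alpha\leq1$ holds for
exactly one choice, namely the one in the first column. If $v$ is on the
highest level, then $b$ may be chosen freely in a column, and $\beta\leq2$ holds
for exactly one choice, namely the one in the first row. There are no other
choices to make, so the increasing chain exists and is unique. Finally, $[u,v]$
has several atoms only if $u$ is on the lowest level or $u=m_\eps$. In those
cases, the increasing chain begins with the label $1$ rather than $2$, or with
$2$ rather than $3$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:linear}]
We first adjust $R$ to the given ranks. Suppose that an element of a poset with
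an integer EL-labeling is replaced by a chain, the edges entering the element
being attached to the bottom of the chain and those leaving it to the top. Give
all edges of the chain a label which is at least every entering label and at
most every leaving label. Then saturated chains correspond to each other in a
way that preserves the property of being increasing, and we still have an
EL-labeling.

Perform this operation on $R$, using the label $1$ on the lowest level and the
label $2$ on the middle and highest levels. Choose the lengths so that
\begin{itemize}
\item the chains replacing the $z_{\eps,p}$ occupy ranks $s_{j-1},\dots,s_j-1$;
\item the $y_a$ have rank $s_j$;
\item the chains replacing the middle level occupy ranks
$s_j+1,\dots,s_{j+1}-1$;
\item the $w_a$ have rank $s_{j+1}$;
\item the chains replacing the $c_{\eps,q}$ occupy ranks
$s_{j+1}+1,\dots,s_{j+2}$.
\end{itemize}
From now on, $z(a)$ denotes the bottom of its chain and $c(a)$ the top of its
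chain. Let $P$ be the poset obtained from Lemmas \ref{le:gadget} and
\ref{le:complete}.

The following intervals of $P_S$ have length two, and their middle elements
can be read off from $R$. Here, $a$ and $b$ belong to different arrays.
\begin{enumerate}
\item[(i)] The only middle element of $[z(a),w_a]$ is $y_a$, and the only middle
element of $[y_a,c(a)]$ is $w_a$.
\item[(ii)] The middle elements of $[z(a),w_b]$ are the five $y_{a'}$ with $a'$
in the row of $a$.
\item[(iii)] The middle elements of $[y_a,c(b)]$ are the five $w_{b'}$ with $b'$
in the column of $b$.
\end{enumerate}

Assume, in order to get a contradiction, that $\mu$ is an R-labeling of $P_S$
with totally ordered values. Choose $a\in X_0$ and $b\in X_1$ uniformly and
independently, and consider the four chains
\[
z(a)<y_a<w_b,\qquad y_a<w_b<c(b),\qquad z(b)<y_b<w_a,\qquad y_b<w_a<c(a).
\]
By (ii) and (iii), each of them is increasing with probability $1/5$. Hence, we
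can fix $a$ and $b$ so that none of the four is increasing. On the other hand,
the chains in (i) are increasing, being the only maximal chains in their
intervals. Since the labels are totally ordered, we obtain
\begin{equation}\label{eq:cycle}
\mu(y_b,w_b)\leq\mu(w_b,c(b))<\mu(y_a,w_b)<\mu(z(a),y_a)\leq\mu(y_a,w_a).
\end{equation}
The same reasoning with $a$ and $b$ interchanged gives
$\mu(y_a,w_a)<\mu(y_b,w_b)$. This is the desired contradiction.
\end{proof}

Under the strict convention of Remark \ref{re:strict}, the weak and strict
inequalities in \eqref{eq:cycle} trade places, and the contradiction persists.
Moreover, if $\lambda$ is our labeling of $P$, then
$(u,v)\mapsto n\lambda(u,v)+\rho(v)$ is an integer EL-labeling in the strict
sense.

\begin{remark}
The proof depends on intervals of length two that are chains, and these do not
occur in rank-selected subposets of Eulerian posets. We do not know whether
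the rank-selected subposets of Bruhat intervals always have EL-labelings with
totally ordered values.
\end{remark}

\end{document}
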